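\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,mathrsfs,mathtools,enumitem}
\usepackage{microtype}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\markdef}[1]{\textbf{#1}}
\newcommand{\setof}[2]{\{ #1 \mid #2 \}}
\newcommand{\card}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\dy}[1]{\lvert #1 \rvert_2}
\DeclareMathOperator{\Prob}{Pr}
\DeclareMathOperator{\Ann}{Ann}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\usepackage{hyperref}

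\title{Which Steinhaus sets exist in positive codimension?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E75, 52C22, 11E25}
\keywords{Steinhaus sets, lattices, sums of squares}

\begin{document}

\begin{abstract}
For all \( 1 \leq m < n \) we prove that some subset of \( \R^n \) meets every isometric copy of \( \Z^m \) in exactly one point if and only if \( m \leq 2 \), and that the same holds with \( \Q^m \) in place of \( \Z^m \).
Together with earlier results of Komj\'ath, Schmerl, Jackson, Mauldin and Goldstein, this leaves \( \Z^3 \) in \( \R^3 \) as the only undecided case with \( m \leq n \).
\end{abstract}

\maketitle

\section{Introduction}
Given \( A \subseteq \R^m \) and \( n \geq m \), a Steinhaus set for \( A \) in \( \R^n \) is a subset of \( \R^n \) having exactly one point in common with each isometric copy of \( A \).
In the 1950s Steinhaus asked whether there is one for \( \Z^2 \) in \( \R^2 \)~\cite{Sie}, and Jackson and Mauldin showed that there is~\cite{JM02}.
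Steinhaus sets for \( \Z \), for \( \Q \), and for \( \Q^n \) in \( \R^n \) were constructed by Komj\'ath~\cite{Kom92,Kom99} and Schmerl~\cite{Sch02}.
In~\cite{Sch02} the problem is considered for \( \Z^m \) and \( \Q^m \) in \( \R^n \), with \( m \leq n \) arbitrary, and in a stronger form: can \( \R^n \) be partitioned into countably many Steinhaus sets?
On the negative side, Goldstein observed that there is no Steinhaus set for \( \Z^n \) in \( \R^n \) when \( n \geq 4 \)~\cite{GM}, and Kiss and Laczkovich proved that in dimension \( \geq 2 \) there is none for a finite set with at least two points~\cite{KL}.
The case of \( \Z^3 \) in \( \R^3 \) is open~\cite{JM03,GM}, although it is known that a solution could not be measurable~\cite{KW}.

A new difficulty appears when \( m < n \).
A point lying off a copy of \( \Q^m \) may be at rational squared distance from \emph{all} points of that copy, so the choices made in different copies are strongly tied to each other.
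For instance, a Steinhaus set for \( \Z^2 \) in \( \R^3 \) must solve the original problem of Steinhaus in every plane at once.
The cases \( m \geq 4 \) are easily ruled out by the four-square theorem, but as far as we know no case with \( m \in \{ 2 , 3 \} \) and \( m < n \) had been decided.

We settle all cases with \( m < n \).
If \( m \leq 2 \), then \( \R^n \) can be partitioned into countably many Steinhaus sets for \( \Z^m \), and likewise for \( \Q^m \).
If \( m \geq 3 \), then there is not even one Steinhaus set for \( \Z^m \) or for \( \Q^m \) in \( \R^n \) (Theorem~\ref{th:main}).
The most delicate case is \( \Q^3 \) in \( \R^4 \), where the problem has a solution inside \( \Q^4 \), and the obstruction is found only after adjoining \( \sqrt{2} \) and \( \sqrt{5} \).
We do not settle the case of \( \Z^3 \) in \( \R^3 \).

One of our steps resembles the method used by Andretta and Izmestiev to count the sprays that cover \( \R^d \)~\cite{AI}.
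The quadratic terms cancel in a difference of squared distances, and so a problem about spheres becomes a problem about hyperplanes.
Here this shows that the points of a copy of \( \Q^m \) which are in conflict with a given point are either confined to a hyperplane, or else can be avoided by a congruence.
The same cancellation turns a quadratic exponential sum into a bilinear one in the proof for \( \Q^3 \).
As in~\cite[Section 4]{AI}, we also enlarge configurations by forming sums \( T + Y \), one step at a time.
Several ingredients are not ours.
Describing points as algebraic functions of a transcendence basis is Schmerl's technique~\cite{Sch00,Sch02}.
The use of lines to confine rational distances in the plane, and the extension lemma for finite planar sets (Lemma~\ref{lem:extension}), are due to Jackson and Mauldin~\cite{JM02}; we include a short proof of the latter.
The Fourier estimate in Proposition~\ref{prop:distances} is modelled on~\cite{MS,IR}.

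Section~\ref{sec:prelim} fixes the notation and recalls Schmerl's technique.
In Section~\ref{sec:linear} we show how to choose a point in continuum many copies of \( \Q^m \) at once without creating unwanted distances, and Section~\ref{sec:sums} contains the arithmetic needed inside a single copy.
The negative results for \( m = 3 \) are in Section~\ref{sec:obstructions}, which can be read independently of the two preceding sections.
The pieces are assembled in Section~\ref{sec:main}.

\section{Notation and preliminary results}\label{sec:prelim}
\subsection{Notation}
All results are theorems of \( \ZFC \); no hypothesis on the size of the continuum is needed.
The image of a set \( X \) under a map \( f \) is \( f [ X ] \).

\subsubsection{Geometry}
We write \( \norm{ \cdot } \) for the Euclidean norm, and \( e_1 , \dots , e_n \) for the standard basis of \( \R^n \).
For \( 1 \leq m \leq n \), a \markdef{frame} is a map \( f \colon \R^m \to \R^n \) of the form
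\[
f ( y ) = o + y_1 u_1 + \dots + y_m u_m
\]
with \( u_1 , \dots , u_m \) orthonormal.
We identify it with the point \( ( o , u_1 , \dots , u_m ) \) of \( \R^{ n ( m + 1 ) } \).
A \markdef{copy} of \( A \subseteq \R^m \) is a set \( f [ A ] \) with \( f \) a frame, and a \markdef{Steinhaus set} for \( A \) meets every copy of \( A \) in exactly one point.
Two facts are immediate:
\begin{itemize}
\item
no distance between distinct points of a Steinhaus set for \( A \) is a distance between points of \( A \);
\item
if \( m \leq n' \leq n \), a Steinhaus set for \( A \) in \( \R^n \) intersects \( \R^{n'} \) in a Steinhaus set for \( A \) in \( \R^{n'} \).
\end{itemize}
For each copy \( E \) of \( \Q^m \) we fix a frame \( f_E \) such that \( f_E [ \Q^m ] = E \).
A \markdef{grid} is a subset of \( \Q^m \) of the form \( y_0 + M \Z^m \), with \( M \) a positive integer.
A grid is not covered by finitely many proper affine subspaces.

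\subsubsection{Arithmetic}
The symbols \( \Z_p \) and \( \Q_p \) denote the \( p \)-adic integers and numbers.
Let \( D_m \coloneqq \setof{ \norm{y}^2 }{ y \in \Q^m } \).
We use the following classical results, for which see~\cite{Ser}.
\begin{itemize}
\item
If \( p \equiv 3 \pmod 4 \) is prime, every non-zero element of \( D_2 \) has even \( p \)-adic valuation.
\item
(Legendre) A positive rational belongs to \( D_3 \) unless it is of the form \( 4^k r \), with \( k \in \Z \) and \( r \in 7 + 8 \Z_2 \).
A positive integer not of this form is a sum of three squares of integers.
\item
(Lagrange) Every positive integer is a sum of four squares of integers, and hence \( D_4 \) contains all positive rationals.
\item
(Witt) Every distance-preserving map between subsets of \( \Q^m \) extends to an isometry of \( \Q^m \) onto itself.
\end{itemize}

\subsection{Cells}
Fix a transcendence basis \( B \) of \( \R \) over \( \Q \).
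A function \( G \) on a product of open intervals is \markdef{algebraic} if it is real analytic, and \( P ( t , G ( t ) ) = 0 \) identically for some non-zero polynomial \( P \) with rational coefficients.
Algebraic functions with a given domain form a \( \Q \)-algebra without zero divisors.
Observe that
\begin{equation}\label{eq:generic}
\begin{minipage}{0.82\textwidth}
an algebraic function that vanishes at a point with algebraically independent coordinates vanishes identically.
\end{minipage}
\end{equation}
Indeed if \( G \neq 0 \), then after cancelling a power of \( G \) we may assume that \( P ( t , 0 ) \) is a non-zero polynomial, and this polynomial vanishes at every zero of \( G \).

\begin{definition}
A \markdef{cell} of \( \R^N \) is a set of the form \( \setof{ F ( b ) }{ b \in I \cap B^k } \), where \( I \) is a product of \( k \geq 0 \) pairwise disjoint open intervals with rational endpoints, and \( F \colon I \to \R^N \) has algebraic components.
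A set is \markdef{small} if it is covered by finitely many cells.
The \markdef{type} of a point of \( \R^N \) is the set of polynomials with rational coefficients that vanish at it.
\end{definition}

\begin{lemma}\label{lem:cells}
\leavevmode
\begin{enumerate}[label={\upshape (\alph*)}]
\item\label{lem:cells-a}
There are countably many cells, and they cover \( \R^N \).
The image of a cell under a polynomial map with rational coefficients is a cell.
\item\label{lem:cells-b}
If \( X \subseteq \R^N \) and \( X' \subseteq \R^{N'} \) are small, then the points of \( X \times X' \) have only finitely many types.
\item\label{lem:cells-c}
The squared distance between two distinct points of a cell is irrational.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{lem:cells-a}
For given \( I \) and \( P \) only finitely many analytic functions solve \( P ( t , G ( t ) ) = 0 \), so there are countably many cells.
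The coordinates of a point of \( \R^N \) are algebraic over \( \Q ( b_1 , \dots , b_k ) \) for some distinct \( b_1 , \dots , b_k \in B \), and each is a simple root of its minimal polynomial.
The implicit function theorem then yields a cell containing the point.
The last statement is clear.

\ref{lem:cells-b}
We may assume that \( X \) and \( X' \) are cells, given by \( F \colon I \to \R^N \) and \( F' \colon I' \to \R^{N'} \).
Consider a pair \( ( F ( b ) , F' ( b' ) ) \), let \( J \coloneqq \setof{ ( i , j ) }{ b_i = b'_j } \), and let
\[
U_J \coloneqq \setof{ ( t , t' ) \in I \times I' }{ t_i = t'_j \text{ for all } ( i , j ) \in J } .
\]
After deleting the repeated variables, \( U_J \) is a product of open intervals and \( ( b , b' ) \) is a point of it with algebraically independent coordinates.
By~\eqref{eq:generic} a rational polynomial vanishes at \( ( F ( b ) , F' ( b' ) ) \) if and only if it vanishes at \( ( F ( t ) , F' ( t' ) ) \) for all \( ( t , t' ) \in U_J \).
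So the type depends only on \( J \).

\ref{lem:cells-c}
Argue as above with \( F' = F \).
As the intervals are disjoint, \( ( i , j ) \in J \) implies \( i = j \), and so \( ( b , b ) \in U_J \).
If \( \norm{ F ( b ) - F ( b' ) }^2 = r \) is rational, then \( \norm{ F ( t ) - F ( t' ) }^2 = r \) throughout \( U_J \), and evaluating at \( ( b , b ) \) gives \( r = 0 \).
\end{proof}

\section{Turning distances into linear conditions}\label{sec:linear}
In this section we prove that a single vector of coordinates can be used to pick a harmless point in all copies of \( \Q^m \) whose frames lie in a given cell.

\begin{theorem}\label{th:avoid}
Suppose \( m \leq 2 \) or \( m = n \).
Let \( \mathcal{E} \) be a family of copies of \( \Q^m \) in \( \R^n \) such that \( \setof{ f_E }{ E \in \mathcal{E} } \) is small, and let \( W \subseteq \R^n \) be small.
Every grid contains a point \( y \) such that, for all \( E \in \mathcal{E} \),
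\begin{enumerate}[label={\upshape (\roman*)}]
\item\label{avoid-i}
\( f_E ( y ) \notin W \);
\item\label{avoid-ii}
\( f_E ( y ) \notin E' \) for all \( E' \in \mathcal{E} \setminus \{ E \} \);
\item\label{avoid-iii}
\( \norm{ f_E ( y ) - x }^2 \notin D_m \) for all \( x \in W \setminus E \).
\end{enumerate}
\end{theorem}

The proof needs two lemmas.
The first is a cancellation like that underlying~\cite[Theorem 3.1]{AI}, read modulo \( \Q \).

\begin{lemma}\label{lem:linear}
Let \( f \) be a frame, let \( x \in \R^n \), and let
\[
R ( f , x ) \coloneqq \setof{ y \in \Q^m }{ \norm{ f ( y ) - x }^2 \in \Q } .
\]
Either \( R ( f , x ) \) is contained in a proper affine subspace of \( \Q^m \), or else there are \( c \in \Q^m \) and a rational \( h \geq 0 \) such that
\begin{equation}\label{eq:height}
\norm{ f ( y ) - x }^2 = \norm{ y - c }^2 + h \quad \text{for all } y \in \Q^m .
\end{equation}
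In the second case, if \( x \notin f [ \Q^m ] \) then \( h > 0 \) and \( m < n \).
\end{lemma}

\begin{proof}
Write \( f = ( o , u_1 , \dots , u_m ) \) and let \( c_i \coloneqq u_i \cdot ( x - o ) \).
The function
\[
\norm{ f ( y ) - x }^2 - \norm{ y }^2 = \norm{ x - o }^2 - 2 c \cdot y
\]
is affine in \( y \), and \( R ( f , x ) \) is the set of \( y \in \Q^m \) where it is rational.
Hence \( R ( f , x ) \) is empty or an affine subspace of \( \Q^m \).
If it is all of \( \Q^m \), then \( c \) and \( \norm{ x - o }^2 \) are rational.
As \( f ( c ) \) is the orthogonal projection of \( x \) on \( f [ \R^m ] \), equation~\eqref{eq:height} holds with \( h = \norm{ x - f ( c ) }^2 \), and the last assertion follows.
\end{proof}

\begin{lemma}\label{lem:inert}
Let \( m \leq 2 \), let \( c \in \Q^m \), and let \( h > 0 \) be rational.
Every grid contains a grid on which \( \norm{ y - c }^2 + h \notin D_m \), with at most finitely many exceptions.
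\end{lemma}

\begin{proof}
Let \( y_0 + M \Z^m \) be the given grid.
If \( m = 1 \), clearing denominators leads to an equation \( a^2 + H = b^2 \) in integers \( a , b \), with \( H > 0 \) fixed, and this has finitely many solutions.

Let \( m = 2 \).
Choose a prime \( p \equiv 3 \pmod 4 \) that divides neither \( M \), nor the numerator of \( h \), nor any denominator of \( y_0 , c , h \).
Every residue modulo \( p \) is a sum of two squares, so there are integers \( a , b \) with \( a^2 + b^2 + h \equiv 0 \pmod p \), and we may assume that \( p \nmid a \).
Replacing \( a \) with \( a + p \) if necessary, \( a^2 + b^2 + h \) has \( p \)-adic valuation \( 1 \).
The points \( y \) of the grid such that \( y - c \equiv ( a , b ) \pmod{ p^2 } \) form a grid.
On it \( \norm{ y - c }^2 + h \) has valuation \( 1 \), and so is not in \( D_2 \).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:avoid}]
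For fixed \( y , y' \in \Q^m \) and \( r \in \Q \), each of the conditions
\[
f ( y ) = x , \qquad f ( y ) = f' ( y' ) , \qquad \norm{ f ( y ) - x }^2 = r
\]
depends only on the type of \( ( f , x ) \) or of \( ( f , f' ) \).
By Lemma~\ref{lem:cells}\ref{lem:cells-b}, as \( E , E' \) range over \( \mathcal{E} \) and \( x \) ranges over \( W \), we therefore obtain only finitely many sets
\[
f_E^{-1} [ \{ x \} ] , \qquad f_E^{-1} [ E \cap E' ] , \qquad R ( f_E , x ) ,
\]
and only finitely many pairs \( ( c , h ) \) as in~\eqref{eq:height}.
Sets of the first kind have at most one point.
If \( E \neq E' \), a set of the second kind lies in a proper affine subspace, since a copy of \( \Q^m \) is the rational affine span of any \( m + 1 \) affinely independent points of it.

So, by Lemma~\ref{lem:linear}, conditions \ref{avoid-i}--\ref{avoid-iii} hold as soon as \( y \) avoids finitely many proper affine subspaces, and satisfies finitely many conditions \( \norm{ y - c }^2 + h \notin D_m \) with \( h > 0 \).
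There are no conditions of the latter kind if \( m = n \).
If \( m \leq 2 \), apply Lemma~\ref{lem:inert} to each of them in turn.
We are left with a grid from which finitely many proper affine subspaces must be removed, and what remains is non-empty.
\end{proof}

\section{Sumsets in the rational plane}\label{sec:sums}
Inside a single copy of \( \Q^m \) the Steinhaus set will be built one point at a time.
We need a class of finite sets that can always be extended, with a whole grid to choose from.

\begin{definition}\label{def:flexible}
Let \( A \) be \( \Z^m \) or \( \Q^m \).
A \markdef{rational copy} of \( A \) is its image under an isometry of \( \Q^m \).
A family \( \mathcal{G} \) of finite subsets of \( \Q^m \) is \markdef{flexible for \( A \)} if
\begin{enumerate}[label={\upshape (F\arabic*)}]
\item\label{F1}
it contains the singletons, and it is closed under subsets and under isometries of \( \Q^m \);
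\item\label{F2}
each of its members meets each rational copy of \( A \) in at most one point;
\item\label{F3}
whenever \( P \in \mathcal{G} \) is disjoint from a rational copy \( \Lambda \) of \( A \), there is a grid \( \Gamma \subseteq \Lambda \) such that \( P \cup \{ y \} \in \mathcal{G} \) for all \( y \in \Gamma \).
\end{enumerate}
\end{definition}

The sets with at most one point form a flexible family for \( \Q^m \).
The finite subsets of \( \Q \) with no two points at integer distance form a flexible family for \( \Z \).
The rest of the section deals with \( \Z^2 \).

\begin{proposition}\label{prop:flexible}
There is a flexible family for \( \Z^2 \).
\end{proposition}

Say that \( T \) has \markdef{level \( d \)} if \( T \subseteq \frac{1}{d} \Z^2 \), \( \card{T} = d^2 \), and \( \norm{ x - x' }^2 \notin \Z \) for all distinct \( x , x' \in T \).
A rational copy of \( \Z^2 \) contained in \( \frac{1}{d} \Z^2 \) is a coset of a subgroup of index \( d^2 \), and each coset of this subgroup contains at most one point of \( T \).
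Therefore
\begin{equation}\label{eq:count}
\text{a set of level \( d \) meets each copy of \( \Z^2 \) contained in \( \tfrac{1}{d} \Z^2 \) exactly once.}
\end{equation}

\begin{lemma}[Jackson--Mauldin]\label{lem:extension}
If \( d \) divides \( d' \), every set of level \( d \) is contained in a set of level \( d' \).
\end{lemma}

\begin{proof}
We may assume that \( d' = d p \) with \( p \) prime.
Let \( T \) have level \( d \).
The new set will be \( T + Y \), where \( Y \ni 0 \) is a set of representatives for the cosets of \( \frac{1}{d} \Z^2 \) in \( \frac{1}{dp} \Z^2 \).
This set has \( d^2 p^2 \) points, and we must ensure that
\begin{equation}\label{eq:z}
z \coloneqq ( x - x' ) + ( y - y' ) \quad \text{satisfies} \quad \norm{z}^2 \notin \Z
\end{equation}
whenever \( x , x' \in T \) and \( y , y' \in Y \) with \( y \neq y' \).

\smallskip
\textbf{Case 1:} \( p = 2 \) or \( p \equiv 3 \pmod 4 \).

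Any \( Y \) will do.
Indeed \( z = w / ( d p ) \) with \( w \in \Z^2 \setminus p \Z^2 \), and \( \norm{w}^2 \) is not divisible by \( p^2 \).

\smallskip
\textbf{Case 2:} \( p \equiv 1 \pmod 4 \).

Write \( d = p^k e \) with \( p \nmid e \), and fix \( \iota \in \Z_p \) with \( \iota^2 = - 1 \).
The linear forms \( u ( x ) = x_1 + \iota x_2 \) and \( v ( x ) = x_1 - \iota x_2 \) define an automorphism of \( \Z_p^2 \), and \( \norm{x}^2 = u ( x ) v ( x ) \).
As \( e \Z^2 \) is dense in \( \Z_p^2 \), for \( 0 \leq a , b < p \) we can choose \( y_{ab} \in e p^{ - k - 1 } \Z^2 \), with \( y_{00} = 0 \), such that
\[
u ( y_{ab} ) \equiv a p^{ - k - 1 } + b p^k , \qquad v ( y_{ab} ) \equiv b p^{ - k - 1 } + a p^k \pmod{ p^{ k + 1 } \Z_p } .
\]
These \( p^2 \) points lie in distinct cosets of \( \frac{1}{d} \Z^2 \), and we let \( Y \) consist of them.

Suppose~\eqref{eq:z} fails with \( y = y_{ab} \) and \( y' = y_{a'b'} \).
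By symmetry we may assume that \( a \neq a' \).
Both \( u ( x - x' ) \) and \( v ( x - x' ) \) belong to \( p^{-k} \Z_p \).
Thus \( u ( z ) \) has valuation \( - k - 1 \), and so \( v ( z ) \in p^{ k + 1 } \Z_p \).
This forces \( b = b' \) and
\[
v ( x - x' ) \equiv ( a' - a ) p^k \pmod{ p^{ k + 1 } \Z_p } .
\]
Hence \( x \neq x' \) and \( \norm{ x - x' }^2 \in \Z_p \).
For any prime \( \ell \neq p \) we have \( x - x' \in e^{-1} \Z_\ell^2 \) and \( y - y' \in e \Z_\ell^2 \), so \( \norm{ x - x' }^2 \equiv \norm{z}^2 \equiv 0 \) modulo \( \Z_\ell \).
Therefore \( \norm{ x - x' }^2 \) is an integer, which is impossible since \( T \) has level \( d \).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flexible}]
Let \( \mathcal{G} \) be the family of all subsets of sets of some level.
By Lemma~\ref{lem:extension} we can always replace the level with any of its multiples.
Condition~\ref{F2} is clear.

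Let \( P \in \mathcal{G} \), let \( g \) be an isometry of \( \Q^2 \), and choose \( d \) with \( g [ P ] \subseteq \frac{1}{d} \Z^2 \).
The set \( g^{-1} [ \frac{1}{d} \Z^2 ] \) is a disjoint union of \( d^2 \) copies of \( \Z^2 \).
Take \( T \supseteq P \) of level \( d' \), where \( \frac{1}{d'} \Z^2 \) contains all of these copies.
By~\eqref{eq:count} the set \( g [ T ] \cap \frac{1}{d} \Z^2 \) has \( d^2 \) points, so it has level \( d \), and \( g [ P ] \in \mathcal{G} \).
As \( \{ 0 \} \) has level \( 1 \), this proves~\ref{F1}.

Let \( P \) and \( \Lambda \) be as in~\ref{F3}, and take \( T \supseteq P \) of a level \( d \) such that \( \Lambda \subseteq \frac{1}{d} \Z^2 \).
By~\eqref{eq:count} there is \( y_0 \in T \cap \Lambda \), and \( y_0 \notin P \).
Let \( \Gamma \coloneqq y_0 + d \Z^2 \).
We have \( \Lambda = y_0 + \Z u_1 + \Z u_2 \) with \( u_1 , u_2 \in \frac{1}{d} \Z^2 \) orthonormal, and every vector of \( d \Z^2 \) has integer inner products with \( u_1 \) and \( u_2 \).
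So \( \Gamma \subseteq \Lambda \).
If \( y \in \Gamma \) and \( x \in T \), then \( \norm{ y - x }^2 - \norm{ y_0 - x }^2 \in \Z \).
Thus replacing \( y_0 \) with \( y \) in \( T \) gives a set of level \( d \) containing \( P \cup \{ y \} \).
\end{proof}

\section{Dyadic obstructions}\label{sec:obstructions}
Lemma~\ref{lem:inert} had infinitely many primes at its disposal.
For sums of three squares only the prime \( 2 \) is left, and we show that this is not enough.

\subsection{The cubic lattice}

\begin{theorem}\label{th:Z3}
There is no Steinhaus set for \( \Z^3 \) in \( \R^4 \).
\end{theorem}

\begin{proof}
Suppose \( S \) is one.

\begin{claim}\label{cl:even}
Two points of \( S \) lying in a common copy of \( \Z^4 \) have even squared distance.
\end{claim}

\begin{proof}
We may assume that the copy is \( \Z^4 \).
By Legendre's theorem, squared distances in \( S \cap \Z^4 \) are congruent to \( 0 \) or \( 3 \) modulo \( 4 \).
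So the difference of two points of \( S \cap \Z^4 \) has \( 0 \), \( 3 \) or \( 4 \) odd coordinates.
Suppose \( x , y \in S \cap \Z^4 \) and \( x - y \) has three odd coordinates, say the last three.
Let \( z \) be the point of \( S \) in \( \{ x_1 + 1 \} \times \Z^3 \).
Both \( z - x \) and \( z - y \) have odd first coordinate, so each has at least three odd coordinates.
But in each of the other three positions exactly one of them is odd, so together they have only five.
\end{proof}

Let \( x \) be the point of \( S \) in \( \Z^3 \times \{ 0 \} \), and let \( y \) be the point of \( S \) in the translate of this set by \( \frac{1}{2} ( 1 , 1 , 1 , 1 ) \).
The coordinates of \( 2 ( y - x ) \) are odd, so \( \norm{ y - x }^2 \) is an odd integer.
Reversing some of the axes, we may assume that these coordinates are all congruent to \( 1 \) modulo \( 4 \).
Then \( y - x \) has integer inner products with the orthonormal vectors
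\[
\tfrac{1}{2} ( 1 , 1 , 1 , 1 ) , \quad \tfrac{1}{2} ( 1 , 1 , - 1 , - 1 ) , \quad \tfrac{1}{2} ( 1 , - 1 , 1 , - 1 ) , \quad \tfrac{1}{2} ( 1 , - 1 , - 1 , 1 ) .
\]
So \( x \) and \( y \) lie in a common copy of \( \Z^4 \), contrary to Claim~\ref{cl:even}.
\end{proof}

\subsection{The rational space}

\begin{theorem}\label{th:Q3}
There is no Steinhaus set for \( \Q^3 \) in \( \R^4 \).
\end{theorem}

\begin{remark}
No argument confined to \( \Q^4 \) can prove this.
Since \( 7 \notin D_3 \), the rational multiples of \( ( 1 , 1 , 1 , 2 ) \) form a line that is not parallel to any copy of \( \Q^3 \) contained in \( \Q^4 \), and so meets each of these copies exactly once.
\end{remark}

Let \( K \coloneqq \Q ( \sqrt{2} , \sqrt{5} ) \subseteq \R \).
None of \( 2 , 5 , 10 \) is a square in \( \Q_2 \), so \( K \) is a dense subfield of \( L \coloneqq \Q_2 ( \sqrt{2} , \sqrt{5} ) \), an extension of \( \Q_2 \) of degree \( 4 \).
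Let \( \OO \) be the ring of integers of \( L \), so that \( \card{ \OO / 2^N \OO } = 2^{ 4 N } \).
We write \( \dy{ \cdot } \) for the absolute value of \( L \) with \( \dy{2} = 1 / 2 \), and also for the maximum norm on \( L^4 \).
Let
\[
\nu ( x ) \coloneqq x_1^2 + x_2^2 + x_3^2 + x_4^2 , \qquad H ( x ) \coloneqq x_1 x_2 + x_3 x_4 \qquad ( x \in L^4 ) .
\]
The field \( \Q_2 ( \sqrt{5} ) = \Q_2 ( \sqrt{-3} ) \) contains a primitive cube root of unity \( \omega \), and \( \nu ( 1 , \omega , \omega^2 , 0 ) = 0 \).
Being isotropic and of discriminant \( 1 \), the form \( \nu \) is equivalent to \( H \) over \( L \).

The plan is as follows.
A Steinhaus set yields a Lipschitz map on \( K^4 \), and this forces it to omit an open set of squared distances.
On the other hand its closure in \( L^4 \) has codimension at most \( 3 \) over \( \Q_2 \), and such a large set cannot omit them.

Let \( E \coloneqq \Q^3 \times \{ 0 \} \).
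If \( S \) is a Steinhaus set for \( \Q^3 \) in \( \R^4 \) and \( v \in K^4 \), let \( s ( v ) \in K^4 \) be the point of \( S \) in \( v + E \).

\begin{lemma}\label{lem:Lipschitz}
There is a constant \( C \geq 1 \), independent of \( S \), such that
\[
\dy{ s ( v ) - s ( v' ) } \leq C \dy{ v - v' } \quad \text{for all } v , v' \in K^4 .
\]
\end{lemma}

\begin{proof}
Throughout the proof \( q \in \{ 1 , 2 , 5 , 10 \} \).

\begin{claim}\label{cl:normal}
Let \( u_1 , \dots , u_4 \) be an orthonormal basis of \( \R^4 \), and let \( t , w_1 , w_2 , w_3 \in \Q \).
If both \( x \) and \( x + w_1 u_1 + w_2 u_2 + w_3 u_3 + t \sqrt{q} \, u_4 \) belong to \( S \), then \( \dy{w_i} \leq 2 \dy{t} \) for all \( i \).
\end{claim}

\begin{proof}
Otherwise, for some \( k \in \Z \), the numbers \( 2^{-k} w_i \) belong to \( \Z_2 \), one of them is a unit, and \( 2^{-k} t \in 4 \Z_2 \).
Then \( 4^{-k} ( w_1^2 + w_2^2 + w_3^2 + q t^2 ) \) is congruent to \( 1 \), \( 2 \), \( 3 \), \( 5 \) or \( 6 \) modulo \( 8 \).
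By Legendre's theorem the squared distance of the two points is a non-zero element of \( D_3 \), which is impossible.
\end{proof}

Call \( z \in K^4 \) tame if \( \dy{ s ( v + t z ) - s ( v ) } = O ( \dy{t} ) \) for \( v \in K^4 \) and \( t \in \Q \), with a constant that depends only on \( z \).
The sixteen vectors \( \sqrt{q} \, e_l \) are a basis of \( K^4 \) over \( \Q \) and of \( L^4 \) over \( \Q_2 \), so it is enough to show that they are tame.
This is trivial for \( e_1 , e_2 , e_3 \), and for \( \sqrt{q} \, e_4 \) it follows from Claim~\ref{cl:normal}.
By symmetry it remains to consider \( \sqrt{q} \, e_1 \).

Let \( \gamma \coloneqq ( 1 - q ) / ( 1 + q ) \) and \( \sigma \coloneqq 2 \sqrt{q} / ( 1 + q ) \), and consider the orthonormal basis
\[
u_1 = \gamma e_1 + \sigma e_4 , \quad u_2 = e_2 , \quad u_3 = e_3 , \quad u_4 = - \sigma e_1 + \gamma e_4 .
\]
Given \( v \) and \( t \), let \( x \coloneqq s ( v ) \).
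There are \( w_1 , w_2 , w_3 \in \Q \) such that
\[
x' \coloneqq x + w_1 u_1 + w_2 u_2 + w_3 u_3 + t u_4
\]
belongs to \( S \).
By Claim~\ref{cl:normal}, \( \dy{w_i} \leq 2 \dy{t} \), and hence \( \dy{ x' - x } = O ( \dy{t} ) \).
Reducing modulo \( E \) we see that
\[
x' = s \bigl ( v - t \sigma e_1 + ( t \gamma + w_1 \sigma ) e_4 \bigr ) .
\]
As \( e_4 \) and \( \sqrt{q} \, e_4 \) are tame, \( \dy{ x' - s ( v - t \sigma e_1 ) } = O ( \dy{t} ) \).
So \( \sigma e_1 \) is tame, and then so is \( \sqrt{q} \, e_1 \).
\end{proof}

\begin{corollary}\label{cor:cone}
There is an integer \( a \geq 1 \) such that \( \nu ( x - x' ) \notin 4^j ( 1 + 2^a \OO ) \) for all \( x , x' \in S \cap K^4 \) and all \( j \in \Z \).
\end{corollary}

\begin{proof}
Let \( C \) be as in Lemma~\ref{lem:Lipschitz}.
Choose \( a \) so that every element of \( 1 + 2^a \OO \) is the square of some \( \lambda \in L \) with \( \dy{ \lambda - 1 } < 1 / C \).
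Suppose \( u \coloneqq 2^{-j} ( x - x' ) \) satisfies \( \nu ( u ) = \lambda^2 \) for such a \( \lambda \).

Since \( \nu ( u - \lambda e_1 ) + \nu ( u + \lambda e_1 ) = 4 \lambda^2 \neq 0 \), there is a sign \( \varepsilon = \pm 1 \) such that \( w \coloneqq u - \varepsilon \lambda e_1 \) is not isotropic.
The reflection of \( L^4 \) along \( w \) maps \( u \) to \( \varepsilon \lambda e_1 \).
Approximating \( w \) with a vector of \( K^4 \) we obtain a reflection \( g \), with entries in \( K \), such that
\[
\dy{ g ( u ) - \varepsilon e_1 } < 1 / C , \quad \text{and hence} \quad \dy{ g ( u ) } = 1 .
\]
As \( K \subseteq \R \), the map \( g \) is also an isometry of \( \R^4 \), so \( g [ S ] \) is a Steinhaus set.
Its points in \( g ( x ) + E \) and in \( g ( x' ) + \varepsilon 2^j e_1 + E \) are \( g ( x ) \) and \( g ( x' ) \).
Lemma~\ref{lem:Lipschitz} applied to \( g [ S ] \) gives \( \dy{ g ( u ) } \leq C \dy{ g ( u ) - \varepsilon e_1 } < 1 \), a contradiction.
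\end{proof}

\begin{proposition}\label{prop:distances}
Let \( X , X' \) be independent and identically distributed random points of \( \OO^4 \).
Suppose that for some constant \( C_0 \) and all \( N \geq 0 \)
\begin{equation}\label{eq:energy}
\Prob \bigl [ X - X' \in 2^N \OO^4 \bigr ] \leq C_0 \, 2^{ - 13 N } .
\end{equation}
Then for every \( a \geq 1 \) there is \( j \geq 0 \) such that \( H ( X - X' ) \in 4^j ( 1 + 2^a \OO ) \) with positive probability.
\end{proposition}

\begin{proof}
Suppose this fails for \( a \), and let \( p_M \coloneqq \Prob [ H ( X - X' ) \in 2^M \OO ] \).

\begin{claim}\label{cl:null}
There is a constant \( C_1 \) such that \( p_M \leq C_1 2^{ - 5 M } \) for all \( M \geq 0 \).
\end{claim}

\begin{proof}
As \( p_M \) is non-increasing, we may assume that \( M \) is even.
Let \( N \coloneqq M + a \) and \( R \coloneqq \OO / 2^N \OO \).
Fix an additive character \( \psi \) of \( R \) that is non-trivial on the minimal ideal, so that the characters of \( R \) are the maps \( r \mapsto \psi ( t r ) \) with \( t \in R \).
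Let \( \mu \) be the distribution of \( X \) in \( R^4 \), and let
\[
\varphi ( t ) \coloneqq \sum_{ x , y \in R^4 } \mu ( x ) \mu ( y ) \psi \bigl ( t H ( x - y ) \bigr ) .
\]
By assumption \( H ( X - X' ) \) is almost surely different from \( 2^M \) in \( R \), and therefore
\begin{equation}\label{eq:Fourier}
0 = \sum_{ t \in R } \psi ( - 2^M t ) \varphi ( t ) = 2^{ 4 M } p_M + \sum_{ t \notin 2^a R } \psi ( - 2^M t ) \varphi ( t ) .
\end{equation}
Now \( H ( x - y ) - H ( x ) - H ( y ) = - \beta ( x , y ) \) is bilinear, with
\[
\beta ( x , y ) = x_1 y_2 + x_2 y_1 + x_3 y_4 + x_4 y_3 .
\]
Let \( \Psi_t \) be the matrix with entries \( \psi ( - t \beta ( x , y ) ) \).
The \( ( x , x' ) \) entry of \( \Psi_t \Psi_t^* \) is \( \card{R}^4 \) if \( t ( x - x' ) = 0 \), and is \( 0 \) otherwise.
So the operator norm of \( \Psi_t \) is \( \card{R}^2 \card{ \Ann t }^2 \), where \( \Ann t \) is the annihilator of \( t \) in \( R \).
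If \( t \notin 2^a R \) then \( \Ann t \subseteq 2^M R \), which has \( 2^{ 4 a } \) elements.
For such \( t \), by~\eqref{eq:energy},
\[
\card{ \varphi ( t ) } \leq 2^{ 8 N } 2^{ 8 a } \sum_{ x } \mu ( x )^2 \leq C_0 \, 2^{ 8 a } 2^{ - 5 N } .
\]
The last sum in~\eqref{eq:Fourier} has fewer than \( 2^{ 4 N } \) terms, so \( 2^{ 4 M } p_M \leq C_0 \, 2^{ 8 a } 2^{ - N } \).
\end{proof}

We contradict Claim~\ref{cl:null} by using the planes on which \( H \) vanishes.
Fix \( N \geq 1 \), and for \( z \in \OO \) let
\[
\pi_z ( u ) \coloneqq ( u_1 - z u_3 , \, u_4 + z u_2 ) .
\]
This linear map takes at most \( 2^{ 8 N } \) values modulo \( 2^N \) on \( \OO^4 \), so by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:planes}
\Prob \bigl [ \pi_z ( X - X' ) \in 2^N \OO^2 \bigr ] \geq 2^{ - 8 N } .
\end{equation}
Given \( u \in \OO^4 \), let \( k \leq N \) be largest such that \( u_2 , u_3 \in 2^k \OO \), and let \( Z_u \) be the set of \( z \in \OO \) such that \( \pi_z ( u ) \in 2^N \OO^2 \).
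If \( k < N \), any two elements of \( Z_u \) are congruent modulo \( 2^{ N - k - 1 } \).
So in all cases \( Z_u \) has normalized Haar measure at most \( 2^{ - 4 ( N - k - 1 ) } \).
Moreover if \( Z_u \neq \emptyset \), then the identity
\[
H ( u ) = u_2 ( u_1 - z u_3 ) + u_3 ( u_4 + z u_2 )
\]
shows that \( H ( u ) \in 2^{ N + k } \OO \).
Averaging~\eqref{eq:planes} over \( z \in \OO \) we obtain
\[
2^{ - 8 N } \leq \sum_{ k = 0 }^N 2^{ - 4 ( N - k - 1 ) } p_{ N + k } \leq 16 \, C_1 2^{ - 9 N } \sum_{ k = 0 }^N 2^{ - k } ,
\]
which is false for large \( N \).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Q3}]
Suppose \( S \) is a Steinhaus set for \( \Q^3 \) in \( \R^4 \).
By Lemma~\ref{lem:Lipschitz} the map \( s \) extends to a continuous \( \hat{s} \colon L^4 \to L^4 \), and \( \hat{s} ( v ) - v \in \Q_2^3 \times \{ 0 \} \) for all \( v \).
Let \( V , V' \) be independent Haar-distributed points of \( \OO^4 \), and let \( Y \coloneqq \hat{s} ( V ) \) and \( Y' \coloneqq \hat{s} ( V' ) \).
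These take values in a fixed compact set.

If \( Y - Y' \in 2^N \OO^4 \), then \( V - V' \) belongs to \( ( \Z_2^3 \times \{ 0 \} ) + 2^N \OO^4 \), a subgroup of \( \OO^4 \) of index \( 2^{ 16 N - 3 N } \).
So this event has probability at most \( 2^{ - 13 N } \).
Also, with \( a \) as in Corollary~\ref{cor:cone}, \( \nu ( Y - Y' ) \) never belongs to any of the sets \( 4^j ( 1 + 2^a \OO ) \), because these sets are open and \( Y , Y' \) are limits of points of \( S \cap K^4 \).

Choose an invertible linear map \( T \) of \( L^4 \) with \( H \circ T = \nu \), and an integer \( c \) so large that \( X \coloneqq 2^c T ( Y ) \) and \( X' \coloneqq 2^c T ( Y' ) \) take values in \( \OO^4 \).
Then~\eqref{eq:energy} holds for a suitable \( C_0 \), while \( H ( X - X' ) = 4^c \nu ( Y - Y' ) \) avoids all the sets \( 4^j ( 1 + 2^a \OO ) \).
This contradicts Proposition~\ref{prop:distances}.
\end{proof}

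\section{The main results}\label{sec:main}
The results of Sections~\ref{sec:linear} and~\ref{sec:sums} are joined by the next theorem, whose construction takes only countably many steps.

\begin{theorem}\label{th:construction}
Suppose \( m \leq n \), and \( m \leq 2 \) or \( m = n \).
Let \( A \) be \( \Z^m \) or \( \Q^m \).
If there is a flexible family for \( A \), then \( \R^n \) can be partitioned into countably many Steinhaus sets for \( A \).
\end{theorem}

We first derive the classification from it.

\begin{theorem}\label{th:main}
Let \( 1 \leq m < n \), and let \( A \) be \( \Z^m \) or \( \Q^m \).
The following are equivalent:
\begin{enumerate}[label={\upshape (\alph*)}]
\item\label{main-a}
\( m \leq 2 \);
\item\label{main-b}
\( \R^n \) can be partitioned into countably many Steinhaus sets for \( A \);
\item\label{main-c}
there is a Steinhaus set for \( A \) in \( \R^n \).
\end{enumerate}
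\end{theorem}

\begin{proof}
For \ref{main-a}\( \Rightarrow \)\ref{main-b}, apply Theorem~\ref{th:construction} to the flexible families of Section~\ref{sec:sums}.
Clearly \ref{main-b} implies \ref{main-c}.

Suppose \( S \) is as in~\ref{main-c}.
If \( m = 3 \), then \( S \cap \R^4 \) contradicts Theorem~\ref{th:Z3} or Theorem~\ref{th:Q3}.
Suppose \( m \geq 4 \).
If \( A = \Q^m \), the points of \( S \) in \( \Q^m \) and in \( \Q^m + e_{ m + 1 } \) have a positive rational squared distance.
If \( A = \Z^m \), then as in~\cite{GM} the points of \( S \) in \( \Z^m \) and in \( \Z^m + \frac{1}{2} ( e_1 + e_2 + e_3 + e_4 ) \) have a positive integer squared distance.
By Lagrange's theorem, in both cases their distance occurs in \( A \), which is impossible.
\end{proof}

In particular:

\begin{corollary}
There is a subset of \( \R^3 \) whose intersection with every plane is a Steinhaus set for \( \Z^2 \) in that plane.
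\end{corollary}

With \( m = n \), Theorem~\ref{th:construction} also recovers the theorem of Jackson and Mauldin for \( \Z^2 \), and that of Schmerl for \( \Q^n \).
Figure~\ref{fig:table} collects what is now known.

\begin{figure}[ht]
\centering
\begin{tabular}{c|c|c}
\( \Z^m \) & \( n = m \) & \( n > m \) \\ \hline
\( m \leq 2 \) & yes & yes \\ \hline
\( m = 3 \) & open & no \\ \hline
\( m \geq 4 \) & no & no
\end{tabular}
\qquad\qquad
\begin{tabular}{c|c|c}
\( \Q^m \) & \( n = m \) & \( n > m \) \\ \hline
\( m \leq 2 \) & yes & yes \\ \hline
\( m = 3 \) & yes & no \\ \hline
\( m \geq 4 \) & yes & no
\end{tabular}
\caption{Existence of Steinhaus sets in \( \R^n \).}\label{fig:table}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{th:construction}]
Let \( \mathcal{G} \) be flexible for \( A \).
Call \( S \subseteq \R^n \) safe if \( f_E^{-1} [ S \cap E ] \in \mathcal{G} \) for every copy \( E \) of \( \Q^m \).

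\begin{claim}\label{cl:step}
Let \( S \subseteq W \) be small subsets of \( \R^n \), with \( S \) safe.
Let \( C \) be a cell of \( \R^{ n ( m + 1 ) } \), and let \( \Lambda \) be a rational copy of \( A \).
There is a small safe set \( S^* \supseteq S \), with \( S^* \cap W = S \), that meets \( f_E [ \Lambda ] \) for every \( E \) such that \( f_E \in C \).
\end{claim}

\begin{proof}
Let \( \mathcal{E} \) be the family of all \( E \) with \( f_E \in C \), and call \( P_E \coloneqq f_E^{-1} [ S \cap E ] \) the pattern of \( E \).
If \( f_E ( y ) = x \in S \) with \( y \in \Q^m \), then \( y \) is determined by the type of \( ( f_E , x ) \).
So by Lemma~\ref{lem:cells}\ref{lem:cells-b} only finitely many patterns occur in \( \mathcal{E} \).

Let \( P \) be one of them, and suppose it is disjoint from \( \Lambda \).
By~\ref{F3} and Theorem~\ref{th:avoid} there is \( y \in \Lambda \) that satisfies \ref{avoid-i}--\ref{avoid-iii} for \( \mathcal{E} \) and \( W \), and such that \( P \cup \{ y \} \in \mathcal{G} \).
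Let
\[
Y \coloneqq \setof{ f_E ( y ) }{ E \in \mathcal{E} , \ P_E = P } .
\]
This set is contained in a cell by Lemma~\ref{lem:cells}\ref{lem:cells-a}, and it is disjoint from \( W \) by~\ref{avoid-i}.

We check that \( S \cup Y \) is safe.
Let \( E' \) be any copy of \( \Q^m \) that contains a point \( z = f_E ( y ) \) of \( Y \), where \( E \in \mathcal{E} \) and \( P_E = P \).
Squared distances in \( E' \) belong to \( D_m \).
Hence \( z \) is the only point of \( Y \) in \( E' \), by Lemma~\ref{lem:cells}\ref{lem:cells-c}, and \( S \cap E' \subseteq E \), by~\ref{avoid-iii}.
So
\[
( S \cup Y ) \cap E' \subseteq f_E [ P \cup \{ y \} ] .
\]
Thus \( f_{E'}^{-1} [ ( S \cup Y ) \cap E' ] \) is isometric to a subset of \( P \cup \{ y \} \), and it belongs to \( \mathcal{G} \) by Witt's theorem and~\ref{F1}.

Replace \( S \) and \( W \) with \( S \cup Y \) and \( W \cup Y \).
The members of \( \mathcal{E} \) that had pattern \( P \) now have a pattern that meets \( \Lambda \), and by~\ref{avoid-ii} the patterns of the other members have not changed.
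So after finitely many repetitions all patterns meet \( \Lambda \).
\end{proof}

We construct pairwise disjoint sets \( S_0 , S_1 , \dots \), starting with all of them empty.
At each stage they are small and safe, and all but finitely many are empty, so that their union \( W \) is small.
There are two kinds of tasks.
\begin{enumerate}[label={\upshape (\arabic*)}]
\item\label{task-1}
Given an index \( j \), a cell \( C \) of \( \R^{ n ( m + 1 ) } \) and a rational copy \( \Lambda \) of \( A \), enlarge \( S_j \) as in Claim~\ref{cl:step}.
\item\label{task-2}
Given a cell \( C' \) of \( \R^n \), choose \( j \) such that \( S_j \) is still empty, and replace \( S_j \) with \( C' \setminus W \).
By Lemma~\ref{lem:cells}\ref{lem:cells-c} this set has at most one point in each copy of \( \Q^m \), so it is safe.
\end{enumerate}
There are countably many tasks.
Perform them one after the other, and let \( S_j \) now denote the union of its successive values.

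By the tasks~\ref{task-2} and Lemma~\ref{lem:cells}\ref{lem:cells-a}, the sets \( S_j \) partition \( \R^n \).
Every copy of \( A \) is of the form \( f_E [ \Lambda ] \), with \( E \) a copy of \( \Q^m \) and \( \Lambda \) a rational copy of \( A \), and \( f_E \) belongs to some cell.
So by the tasks~\ref{task-1} every \( S_j \) meets every copy of \( A \).
Two points of \( S_j \) in the same copy would both be present at some finite stage, contradicting safety and~\ref{F2}.
Therefore each \( S_j \) is a Steinhaus set for \( A \).
\end{proof}

\begin{remark}
By Theorem~\ref{th:construction}, a flexible family for \( \Z^3 \) would produce a Steinhaus set for \( \Z^3 \) in \( \R^3 \).
We do not know whether such a family exists.
The arguments of Section~\ref{sec:obstructions} do not apply to this case, as they depend on having a direction orthogonal to the lattice.
\end{remark}

\begin{thebibliography}{Kom99}

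\bibitem[AI24]{AI}
A.~Andretta and I.~Izmestiev, \emph{How many sprays cover the space?}, arXiv preprint, 2024.

\bibitem[GM13]{GM}
D.~Goldstein and R.~D.~Mauldin, \emph{On the Steinhaus tiling problem in three dimensions}, arXiv:1304.8047, 2013.

\bibitem[IR07]{IR}
A.~Iosevich and M.~Rudnev, \emph{Erd\H{o}s distance problem in vector spaces over finite fields}, Trans. Amer. Math. Soc. \textbf{359} (2007), 6127--6142.

\bibitem[JM02]{JM02}
S.~Jackson and R.~D.~Mauldin, \emph{On a lattice problem of H.~Steinhaus}, J. Amer. Math. Soc. \textbf{15} (2002), 817--856.

\bibitem[JM03]{JM03}
S.~Jackson and R.~D.~Mauldin, \emph{Survey of the Steinhaus tiling problem}, Bull. Symbolic Logic \textbf{9} (2003), 335--361.

\bibitem[KL24]{KL}
G.~Kiss and M.~Laczkovich, \emph{Solutions to the discrete Pompeiu problem and to the finite Steinhaus tiling problem}, arXiv:2403.01279, 2024.

\bibitem[KW99]{KW}
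M.~N.~Kolountzakis and T.~Wolff, \emph{On the Steinhaus tiling problem}, Mathematika \textbf{46} (1999), 253--280.

\bibitem[Kom92]{Kom92}
P.~Komj\'ath, \emph{A lattice-point problem of Steinhaus}, Quart. J. Math. Oxford Ser. (2) \textbf{43} (1992), 235--241.

\bibitem[Kom99]{Kom99}
P.~Komj\'ath, \emph{A coloring result for the plane}, J. Appl. Anal. \textbf{5} (1999), 113--117.

\bibitem[MS99]{MS}
P.~Mattila and P.~Sj\"olin, \emph{Regularity of distance measures and sets}, Math. Nachr. \textbf{204} (1999), 157--162.

\bibitem[Sch00]{Sch00}
J.~H.~Schmerl, \emph{Avoidable algebraic subsets of Euclidean space}, Trans. Amer. Math. Soc. \textbf{352} (2000), 2479--2489.

\bibitem[Sch02]{Sch02}
J.~H.~Schmerl, \emph{Coloring \( \R^n \)}, Trans. Amer. Math. Soc. \textbf{354} (2002), 967--974.

\bibitem[Ser73]{Ser}
J.-P.~Serre, \emph{A course in arithmetic}, Graduate Texts in Mathematics 7, Springer, 1973.

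\bibitem[Sie58]{Sie}
W.~Sierpi\'nski, \emph{Sur un probl\`eme de H.~Steinhaus concernant les ensembles de points sur le plan}, Fund. Math. \textbf{46} (1958), 191--194.

\end{thebibliography}

\end{document}
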